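\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tham}{(M,\omega,T,\phi)}

\title{\textsc{Constructing a Smooth Fano Threefold from a Positive Hamiltonian GKM Space of Dimension Six}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charton and Kessler proved that every positive Hamiltonian GKM space of dimension six and complexity one is diffeomorphic to a smooth Fano threefold. Their proof enumerates the possible GKM graphs by computer and compares the outcome with the classification of Fano threefolds with a torus action. We give a short proof that needs neither a computer nor a list of graphs or threefolds. It has two steps.\\
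In the first step, we show that positivity makes the isotropy strata star-shaped, so that they cut a convex polygon into convex pieces.\\
In the second step, we read off from these pieces the equations of a smooth Fano threefold with the given GKM graph. A theorem of Goertsches, Konstantis, and Zoller then provides the diffeomorphism.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact symplectic manifold $(M,\omega)$ is \textbf{monotone} if its first Chern class is a real multiple of $[\omega]$, and \textbf{positive monotone} if the factor is positive. The basic examples are the \textbf{smooth Fano varieties}, that is, the compact complex manifolds with ample anticanonical bundle. From dimension twelve on, there are positive monotone manifolds that are not diffeomorphic to any of these \cite{FP1}. For dimension six, Fine and Panov \cite{FP2} proposed the following.

\begin{conjecture}
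A monotone symplectic six-manifold with an effective Hamiltonian circle action is diffeomorphic to a smooth Fano threefold.
\end{conjecture}

Suppose that the circle is replaced by a two-dimensional torus $T$, so that the action has \textbf{complexity one}. Charton, Sabatini, and Sepe \cite{CSS} settled the \textbf{tall} case, in which no reduced space is a point. Charton and Kessler \cite{CK} settled the GKM case, which is the subject of this article.

A \textbf{Hamiltonian GKM space} $\tham$ is a compact connected symplectic manifold with an effective Hamiltonian action of a torus $T$ and a moment map $\phi$, such that there are finitely many fixed points and the weights at each of them are pairwise linearly independent. Every weight is then tangent to an invariant two-sphere, and these spheres are the edges of the \textbf{GKM graph}. As in \cite{CK}, the space is \textbf{positive} if $c_1(M)$ is positive on each of these spheres.

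\subsection{Results}

We give a new proof of the main theorem of \cite{CK} and of its corollary.

\begin{theorem}[Charton--Kessler]\label{thm:main}
If $\tham$ is a positive Hamiltonian GKM space of dimension six and complexity one, then $M$ is diffeomorphic to a smooth Fano threefold.
\end{theorem}

\begin{corollary}\label{cor:main}
The same holds if $(M,\omega)$ is assumed to be monotone instead of positive.
\end{corollary}

By a theorem of Goertsches, Konstantis, and Zoller \cite{GKZ}, which has nothing to do with positivity and which is also used in \cite{CK}, the GKM graph determines the diffeomorphism type. The difficulty therefore lies in the following statement, also due to Charton and Kessler.

\begin{theorem}\label{thm:graph}
Let $\tham$ be as in Theorem \ref{thm:main}. There is a smooth Fano threefold $X$, with a K\"ahler form in the class $c_1(X)$ and a holomorphic Hamiltonian GKM action of $T$, that has the same GKM graph as $M$.
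\end{theorem}

The proof in \cite{CK} bounds the number of fixed points by $16$, runs a computer search through the edge labelings of $4681$ cubic graphs, and identifies the surviving non-toric graphs in the list of S\"u\ss{} \cite{Suss}. We construct $X$ directly from $M$, in the same way for every $M$. We use no result of \cite{CK}, and we neither need nor produce its list of graphs.

In the \textbf{first step}, we draw the GKM graph in the plane by placing each fixed point at minus the sum of its weights. The drawing is bounded by a convex polygon $\Delta$. The edges inside $\Delta$ and the polygons of the four-dimensional isotropy submanifolds form a complex. The key observation is the identity \eqref{eq:key}, which shows that from any point of this complex one can move straight towards the origin without leaving the complex. It follows that each component of the complex is embedded in $\Delta$ and subdivides it into convex polygons.

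In the \textbf{second step}, we lift these subdivisions to concave functions $f_1,\dots,f_r$. They define a polytope of dimension $r+1$, and $X$ is a subvariety of the associated toric variety. In suitable charts $X$ is the graph of a polynomial map, so its smoothness and its weights are visible at once.

Several ingredients come from earlier work. Our complex is a piecewise linear version of the skeleton of Karshon and Tolman \cite{KT}. For monotone tall spaces this skeleton is determined in \cite{CSS}. Liu studies the injectivity of the moment map on its components for tall spaces in \cite{Liu1}, and skeletons and toric extensions of maximally short spaces in \cite{Liu2}. The weight sum map appears in \cite{CSS,CK}, and the convexity of the polygons of isotropy submanifolds is exploited in \cite{KSZ} for GKM$_3$ actions. The second step is modeled on the divisorial polytopes of Ilten and S\"u\ss{} \cite{IS1,IS2} and on the trinomial equations of Hausen and S\"u\ss{} \cite{HS}; we prove what we need of this from basic toric geometry. Our contribution is the star-shapedness argument and the resulting passage from a positive GKM space to such data.

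\subsection{Structure of the Article}

\begin{description}
\item[Section 2] We state the standard results that we use.
\item[Section 3] We prove that the components of the isotropy complex subdivide $\Delta$.
\item[Section 4] We construct the concave functions.
\item[Section 5] We construct $X$ and prove Theorems \ref{thm:graph} and \ref{thm:main} and Corollary \ref{cor:main}.
\end{description}

\section{Preliminaries on Hamiltonian GKM Spaces and Toric Varieties}

\subsection{Hamiltonian GKM Spaces}

Throughout, $T=\ft/\ell_T$ is a two-dimensional torus and $\tham$ is a Hamiltonian GKM space of dimension six, equipped with an invariant compatible almost complex structure $J$. A weight $\alpha\in\ell_T^*$ stands for the character $\exp\xi\mapsto e^{2\pi i\langle\alpha,\xi\rangle}$. Determinants are taken with respect to a basis of $\ell_T^*$. Since the action is effective and $M$ is connected, the stabilizer of any point acts faithfully on the tangent space. In particular, the three weights at a fixed point generate $\ell_T^*$.

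The points with infinite stabilizer form a finite union of invariant symplectic two-spheres, each containing two fixed points. The GKM graph $\Gamma$ has vertex set $M^T$ and an edge $(p,q)$ for each such sphere $S$ through $p$ and $q$, labeled by the weight $\eta(p,q)$ of $T_pS$. The \textbf{weight sum map} is
\[
\psi\colon M^T\to\ell_T^*,\qquad \psi(p)=-(\alpha_1+\alpha_2+\alpha_3),
\]
where $\alpha_1,\alpha_2,\alpha_3$ are the weights at $p$. The classes $[\omega]$ and $c_1(M)$ have equivariant extensions that restrict at $p$ to $-\phi(p)$ and $-\psi(p)$, respectively. Localization on $S$ \cite{AB} gives
\begin{equation}\label{eq:edge}
\phi(q)-\phi(p)=\Big(\int_S\omega\Big)\,\eta(p,q),\qquad
\psi(q)-\psi(p)=\Big(\int_S c_1(M)\Big)\,\eta(p,q).
\end{equation}
We also use the following classical facts.
\begin{itemize}
\item[(H1)] The image $\phi(M)$ is a convex polygon, and the preimage of each vertex is a single fixed point. For $p\in M^T$, the polygon agrees near $\phi(p)$ with the cone at $\phi(p)$ spanned by the weights at $p$ \cite{Atiyah,GS,Sjamaar}.
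\item[(H2)] The moment map of a compact connected symplectic toric four-manifold sends its fixed points and invariant spheres bijectively to the vertices and sides of a convex polygon. The two weights at each fixed point form a basis of the weight lattice \cite{Delzant}.
\item[(H3)] The restriction $H_T^*(M;\R)\to H_T^*(M^T;\R)$ is injective \cite{Kirwan}. Hence $c_1(M)=[\omega]$ if $\phi=\psi$ on $M^T$.
\end{itemize}

\subsection{The GKM Graph determines the Diffeomorphism Type}

The next theorem rests on the classification of six-manifolds by Wall, Jupp, and \v Zubr.

\begin{theorem}[{\cite[Theorem 3.1 (b)]{GKZ}}]\label{thm:GKZ}
Consider two closed, connected, simply connected smooth $T$-manifolds of dimension six with no integral cohomology in odd degrees. Suppose that in each of them the fixed set is finite, the orbits of dimension at most one form a finite union of invariant two-spheres, and the stabilizer of every other point lies in a proper subtorus. If their GKM graphs are isomorphic, then the manifolds are diffeomorphic.
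\end{theorem}

\begin{corollary}\label{cor:GKZ}
Six-dimensional Hamiltonian GKM spaces of complexity one with the same GKM graph are diffeomorphic.
\end{corollary}

\begin{proof}
A generic component of the moment map is a Morse function with even indices, so such a space is simply connected and has no odd cohomology. Let $x$ have finite stabilizer $H$, and let $V$ be the tangent plane of its orbit. As $V$ is isotropic, $V\oplus JV$ has complex dimension two. The group $H$ fixes this subspace pointwise, so it acts faithfully on the complementary complex line. Thus $H$ is cyclic. A generator has the form $\exp\xi$ with $\xi$ rational, so $H$ lies in a circle, and Theorem \ref{thm:GKZ} applies.
\end{proof}

\subsection{Toric Varieties}

Let $\Lambda$ be a lattice of rank $n$, let $\TT=\operatorname{Hom}(\Lambda,\C^*)$, and let $P\subset\Lambda\otimes\R$ be a rational polytope of dimension $n$. For a sufficiently divisible integer $d>0$, the characters in $dP\cap\Lambda$ embed $\TT$ in a projective space. The closure of the image is the toric variety $W$ of $P$. We need three of its basic properties; see \cite{CLS}.
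\begin{itemize}
\item[(T1)] The $\TT$-orbits $O_Q$ correspond to the nonempty faces $Q$ of $P$, and $O_Q\subset\overline{O_{Q'}}$ if and only if $Q\subset Q'$. The standard moment map for $\frac1d\omega_{FS}$ sends $O_Q$ into $Q$.
\item[(T2)] Let $\lambda_1,\dots,\lambda_n$ be affine functions whose linear parts form a basis of $\operatorname{Hom}(\Lambda,\Z)$. Suppose that near a relative interior point of $Q$, the polytope is given by $\lambda_1,\dots,\lambda_k\geq0$ and $Q$ by $\lambda_1=\dots=\lambda_k=0$. Then the characters of the dual basis identify the open set $W_Q=\bigcup_{Q'\supset Q}O_{Q'}$ with $\C^k\times(\C^*)^{n-k}$. The $k$ coordinate hyperplanes correspond to the $k$ facets containing $Q$.
\item[(T3)] Let $\gamma$ be a holomorphic disc in $W$ with $\gamma(s)\in\TT$ for $s\neq0$. Let $\nu\colon\Lambda\to\Z$ assign to each character its order along $\gamma$ at $0$. Then $\gamma(0)\in O_Q$, where $Q$ is the face of $P$ on which $\nu$ is minimal.
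\end{itemize}

\section{The Components of the Isotropy Complex subdivide a Convex Polygon}\label{sec:complex}

From now on $\tham$ is positive. We draw $\Gamma$ in $\ft^*$ by sending an edge $(p,q)$ to the segment from $\psi(p)$ to $\psi(q)$. By \eqref{eq:edge} and positivity, this segment points in the direction of $\eta(p,q)$, as does the segment from $\phi(p)$ to $\phi(q)$. In particular, \emph{if $\phi$ draws a cycle of $\Gamma$ as the boundary of a convex polygon, then so does $\psi$}: the directions of the sides are unchanged, so they still turn monotonically and exactly once around.

\subsection{Inner and Outer Fixed Points}

Let $\alpha_1,\alpha_2,\alpha_3$ be the weights at a fixed point $p$, and set
\[
m_i=|\det(\alpha_k,\alpha_l)|\geq1\qquad\text{for }\{i,k,l\}=\{1,2,3\}.
\]
Since the weights generate $\ell_T^*$, we have $\gcd(m_1,m_2,m_3)=1$. By Cramer's rule, the weights can be numbered so that their integer relations are the integer multiples of
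\begin{equation}\label{eq:relation}
m_1\alpha_1+m_2\alpha_2+\varepsilon m_3\alpha_3=0,\qquad \varepsilon=\pm1.
\end{equation}
We always use such a numbering. If $\varepsilon=1$, we call $p$ \textbf{inner}. The cone spanned by the weights is then the whole plane, and the weights may be permuted freely. If $\varepsilon=-1$, we call $p$ \textbf{outer}. Then $\alpha_3$ lies in the interior of the cone spanned by $\alpha_1$ and $\alpha_2$, and these two weights may be interchanged.

By (H1), $\phi$ maps the inner points to the interior of $\phi(M)$ and the outer points bijectively to its vertices. An edge that leaves an outer point with weight $\alpha_1$ or $\alpha_2$ runs along a side of $\phi(M)$, so it ends at the next outer point. These \textbf{boundary edges} therefore form a cycle, which $\psi$ draws as the boundary of a convex polygon $\Delta$. All other edges are called \textbf{inner}. At an outer point the only inner edge is the one with weight $\alpha_3$.

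\begin{lemma}\label{lem:interior}
The origin, the images of the inner points, and the images of the open inner edges lie in the interior of $\Delta$.
\end{lemma}

\begin{proof}
At every vertex $\psi(p)$ of $\Delta$, the vector $-\psi(p)=\alpha_1+\alpha_2+\alpha_3$ points strictly inwards. So the origin lies strictly on the inner side of every side of $\Delta$. A nonzero linear function increases along some edge leaving any given inner point, so its maximum over the fixed points is attained only at outer points. This proves the second claim. The third follows because an inner edge leaves an outer point strictly inwards.
\end{proof}

\subsection{The Isotropy Complex}

A \textbf{corner} is a pair of edges at a fixed point $p$; we denote it by the pair of weights. The \textbf{multiplicity} of the corner $\{\alpha_k,\alpha_l\}$ is $m=|\det(\alpha_k,\alpha_l)|$. It is the order of the common kernel $H\subset T$ of the two characters.

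Suppose that $m\geq2$. The third weight maps $H$ isomorphically onto the group of $m$-th roots of unity. Hence the component $N$ of $M^H$ through $p$ has dimension four, and it is a symplectic toric manifold for $T/H$. By (H2), its spheres form a cycle of $\Gamma$, which $\psi$ draws as the boundary of a convex polygon $F\subset\Delta$, and every corner of this cycle yields the same $H$ and the same $N$. We call $F$, together with its cycle, an \textbf{isotropy polygon}. Thus a corner of multiplicity at least two belongs to exactly one isotropy polygon, and a corner of multiplicity one belongs to none. We set $m_F=m$, and we let $g_F\in H$ be the element that acts by $e^{2\pi i/m}$ on the normal bundle of $N$.

\begin{definition}
Let $\Gamma^{\mathrm{in}}$ be the graph formed by all fixed points and all inner edges. The \textbf{isotropy complex} $K$ is obtained from $\Gamma^{\mathrm{in}}$ by attaching a copy of each isotropy polygon along those of its closed sides that are inner edges. The closed inner edges and the polygons are the \textbf{cells} of $K$. The drawing defines a continuous map $\pi\colon K\to\Delta$.
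\end{definition}

Note that a polygon with corner $\{\alpha_1,\alpha_2\}$ at an outer point is not attached at that point. The map $\pi$ is \emph{locally injective}. Indeed, an inner edge carries at most one polygon on each side, and the polygons attached at a fixed point occupy distinct sectors between consecutive edges.

\begin{lemma}\label{lem:star}
Every $x\in K$ lies in a cell whose image contains $(1-s)\pi(x)$ for all small $s\geq0$.
\end{lemma}

\begin{proof}
If $x\notin\Gamma^{\mathrm{in}}$, then $x$ lies in a polygon that agrees with $\Delta$ near $\pi(x)$, and this polygon will do.

Let $x$ be a vertex $p$ of $\Gamma^{\mathrm{in}}$. Eliminating $\alpha_1$ by \eqref{eq:relation} gives
\begin{equation}\label{eq:key}
-\psi(p)=\Big(1-\frac{m_2}{m_1}\Big)\alpha_2+\Big(1-\varepsilon\frac{m_3}{m_1}\Big)\alpha_3 .
\end{equation}
Number the weights so that $m_1\geq m_2$ and, if $p$ is inner, also $m_1\geq m_3$. Then both coefficients are nonnegative, and the edge with weight $\alpha_3$ is inner. If $m_1\geq2$, take the isotropy polygon of the corner $\{\alpha_2,\alpha_3\}$. If $m_1=1$, the first coefficient vanishes; take the edge with weight $\alpha_3$.

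Finally, let $x$ be an interior point of an inner edge $(p,q)$. Number the weights at $p$ so that $\alpha_3=\eta(p,q)$ and $m_1\geq m_2$. The vector $-\pi(x)$ differs from \eqref{eq:key} by a multiple of $\alpha_3$, so the same choice of cell works.
\end{proof}

\begin{proposition}\label{pro:injective}
The map $\pi$ is injective on each connected component of $K$.
\end{proposition}

\begin{proof}
Let $K'$ be a component and $x\in K'$. The path $s\mapsto(1-s)\pi(x)$, $0\leq s\leq1$, has a lift $\gamma_x$ that starts at $x$. To obtain it, follow a cell given by Lemma \ref{lem:star} as far as possible, and repeat; the cells are convex, so none is used twice. Since $\pi$ is locally injective, the set of times at which two lifts of one path agree is open and closed. So lifts that agree at one time are equal.

Give $K'$ the path metric induced by a Euclidean metric on $\ft^*$. The paths $\gamma_x$ are uniformly Lipschitz. If $x_n\to x$, then by the Arzel\`a--Ascoli theorem every subsequence of $(\gamma_{x_n})$ has a uniformly convergent subsequence, and by uniqueness of lifts its limit is $\gamma_x$. Hence $x\mapsto\gamma_x(1)$ is a continuous map from $K'$ to the finite set $\pi^{-1}(0)$, and so it is constant. If now $x,y\in K'$ and $\pi(x)=\pi(y)$, then $\gamma_x$ and $\gamma_y$ are lifts of one path with the same endpoint. Therefore $x=y$.
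\end{proof}

\subsection{The Subdivisions}

Let $K_j$ be a component of $K$. By Lemma \ref{lem:interior} and Proposition \ref{pro:injective}, the boundary edges and the inner edges in $K_j$ form an embedded plane graph. All its angles inside $\Delta$ are smaller than $180^\circ$, so it cuts $\Delta$ into convex polygons. We call them \textbf{tiles} and denote this subdivision by $\cS_j$. Its \textbf{vertices} are all outer points together with the inner points in $K_j$, and $\psi$ is injective on them. A vertex of a tile $F\in\cS_j$ means a vertex $p$ of $\cS_j$ with $\psi(p)\in F$.

If $K$ is connected, we add the subdivision whose only tile is $\Delta$. So we always have subdivisions $\cS_1,\dots,\cS_r$ with $r\geq2$. Tiles of different subdivisions are regarded as different.

Each isotropy polygon in $K_j$ is a tile of $\cS_j$, because its sides belong to the plane graph and, by Proposition \ref{pro:injective}, its interior misses that graph. For all remaining tiles we set $m_F=1$ and $g_F=1\in T$.

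\begin{lemma}\label{lem:tiles}
Let $p\in M^T$. After renumbering the subdivisions, the tiles with vertex $p$ are the following.
\begin{itemize}
\item[(a)] If $p$ is inner: three tiles $F_1,F_2,F_3\in\cS_1$.
\item[(b)] If $p$ is outer: tiles $F_1,F_2\in\cS_1$ and $F_3\in\cS_2$, and one tile $G_l\in\cS_l$ with $m_{G_l}=1$ for each $l\geq3$.
\end{itemize}
In both cases, the corner of $F_i$ at $p$ is formed by the two weights other than $\alpha_i$, and $m_{F_i}=m_i$.
\end{lemma}

\begin{proof}
Let $K_1$ be the component that contains the inner edges at $p$. The tiles of $\cS_1$ at $p$ occupy the corners that contain an inner edge. Such a tile is an isotropy polygon of $K_1$ exactly when its corner has multiplicity at least two. This proves (a) and the part of (b) that concerns $\cS_1$.

If $p$ is outer, every other subdivision has a single tile at $p$, with corner $\{\alpha_1,\alpha_2\}$. If $m_3\geq2$, exactly one of these tiles is the isotropy polygon of this corner, and we call it $F_3$. If $m_3=1$, none of them is an isotropy polygon, and we call any one of them $F_3$.
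\end{proof}

Whenever we work at a fixed point, we use the numbering and the notation of this lemma.

\section{Constructing Concave Functions}

An affine function on $\ft^*$ is \textbf{integral} if it is integer valued on $\ell_T^*$. We first attach three affine functions to each fixed point, and then fit them together.

\subsection{The Local Functions}

Let $p\in M^T$. The surjection $\Z^3\to\ell_T^*$, $e_i\mapsto\alpha_i$, has kernel $\Z\cdot(m_1,m_2,\varepsilon m_3)$. Choose a linear section $\sigma(u)=(\langle u,v_1\rangle,\langle u,v_2\rangle,\langle u,v_3\rangle)$ with $v_i\in\ell_T$, and set
\[
h_i(u)=\frac{1+\langle u,v_i\rangle}{m_i},\qquad\text{so that}\qquad u-\psi(p)=\sum_{i=1}^3m_ih_i(u)\,\alpha_i .
\]
Eliminating $\alpha_3$ by \eqref{eq:relation}, we obtain
\begin{equation}\label{eq:local}
u-\psi(p)=m_1(h_1-\varepsilon h_3)(u)\,\alpha_1+m_2(h_2-\varepsilon h_3)(u)\,\alpha_2 .
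\end{equation}
Take the determinant with $\alpha_3$ and use $m_2\det(\alpha_2,\alpha_3)=-m_1\det(\alpha_1,\alpha_3)$. Since $F_2$ has the corner $\{\alpha_1,\alpha_3\}$, this gives
\begin{equation}\label{eq:jump}
(h_1-h_2)(u)=\frac{|\det(u-\psi(p),\alpha_3)|}{m_1m_2}\qquad\text{for }u\in F_2 .
\end{equation}
If $p$ is inner, the same holds after any permutation of the indices.

We call an affine function \textbf{admissible} for a tile $F$ if it has the form $u\mapsto 1/m_F+\langle u,\xi\rangle$ with $\exp\xi=g_F$. These functions have rational coefficients and form a coset of $\ell_T$. \emph{The function $h_i$ is admissible for $F_i$.} Indeed, $\sigma(\alpha_k)-e_k$ lies in the kernel above, so $\langle\alpha_k,v_i\rangle\equiv\delta_{ik}\pmod{m_i}$. Hence $\exp(v_i/m_i)$ acts by $e^{2\pi \sqrt{-1}/m_i}$ on the weight space of $\alpha_i$ and trivially on the other two, and so it equals $g_{F_i}$.

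\subsection{The Global Functions}

\begin{proposition}\label{pro:functions}
There are rational affine functions $h_F$ on $\ft^*$, one for each tile, with the following properties, where $f_j=\min_{F\in\cS_j}h_F$.
\begin{itemize}
\item[(i)] For $F\in\cS_j$ we have $F=\{u\in\Delta\mid h_F(u)=f_j(u)\}$.
\item[(ii)] The sum $f_1+\dots+f_r$ is positive in the interior of $\Delta$, zero on its boundary, and negative outside.
\item[(iii)] For each $p\in M^T$ there are integral affine functions $a_1,\dots,a_r$ with sum zero such that, after subtracting $a_j$ from all $h_F$ with $F\in\cS_j$, we have $h_{F_i}=h_i$ for $i=1,2,3$ and, if $p$ is outer, $h_{G_l}=0$ for $l\geq3$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{(i)} Let $F,F'\in\cS_j$ share the inner edge $(p,q)$. Let $\delta_{F,F'}$ be the affine function that is given on $F$ by
\[
\delta_{F,F'}(u)=\frac{|\det(u-\psi(p),\eta(p,q))|}{m_Fm_{F'}} .
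\]
It does not change when $p$ and $q$ are interchanged, and $\delta_{F',F}=-\delta_{F,F'}$. By \eqref{eq:jump}, at either endpoint of the edge it is the local function of $F'$ minus the local function of $F$. In particular, these functions add up to zero around each inner vertex of $\cS_j$. As the interior of $\Delta$ is simply connected, there are affine functions $h_F$ with
\[
h_{F'}-h_F=\delta_{F,F'}\qquad\text{for all adjacent }F,F'\in\cS_j ,
\]
and one of them can be prescribed. We choose it to be admissible. At a common vertex, $h_F$ and $h_{F'}$ differ from their local functions by the same amount, and the local functions are admissible. Hence admissibility passes from tile to tile, and all $h_F$ are admissible.

The restrictions $h_F|_F$ fit together to a continuous function on $\Delta$ that is strictly concave across every inner edge of $\cS_j$. So this function is concave, it equals $f_j$, and the tiles are its maximal domains of linearity. This proves (i).

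\textbf{(ii)} Let $p$ be outer, and set
\[
a_1=h_{F_1}-h_1=h_{F_2}-h_2,\qquad a_2=h_{F_3}-h_3,\qquad a_l=h_{G_l}\quad(l\geq3).
\]
By admissibility these functions are integral, and their sum $a^p$ satisfies $a^p(0)=r-2$. Near $\psi(p)$ in $\Delta$,
\[
f_1+\dots+f_r-a^p=\min(h_1+h_3,\,h_2+h_3).
\]
By \eqref{eq:local}, the right-hand side vanishes on the two sides of $\Delta$ at $\psi(p)$ and is positive between them. Each $f_j$ is affine along each side of $\Delta$, so $f_1+\dots+f_r=a^p$ on the whole of these two sides.

If $p$ and $q$ are consecutive outer points, it follows that $a^p$ and $a^q$ agree on a side of $\Delta$. They also agree at the interior point $0$, so they are equal. Thus $a=a^p$ does not depend on $p$. We subtract $a$ from all functions of one subdivision, which preserves (i). Now the concave function $f_1+\dots+f_r$ vanishes on the boundary of $\Delta$ and is positive at some interior point. Restricting it to the rays from that point gives (ii).

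\textbf{(iii)} For outer $p$, take the functions $a_j$ above, with $a$ subtracted from the appropriate one. For inner $p$, the difference $a_1=h_{F_i}-h_i$ is integral and independent of $i$; take $a_2=-a_1$ and $a_l=0$ for $l\geq3$.
\end{proof}

\section{Constructing the Fano Threefold}

\subsection{The Polytope and the Threefold}

Consider the lattice $\Lambda=\{(u,t)\in\ell_T^*\times\Z^r\mid t_1+\dots+t_r=0\}$ of rank $r+1$, and let
\[
P=\{(u,t)\in\Lambda\otimes\R\mid t_j+h_F(u)\geq0\ \text{ for all $j$ and all }F\in\cS_j\}.
\]
By Proposition \ref{pro:functions} (ii), $P$ projects onto $\Delta$. The fiber is an $(r-1)$-simplex over an interior point and a single point over a boundary point. So $P$ is a rational polytope of full dimension. Let $W$ be its toric variety. The torus of $W$ is
\[
\TT=T_\C\times\big((\C^*)^r/\C^*\big),
\]
and we write the second projection as $w=[w_1:\dots:w_r]\colon\TT\to\C P^{r-1}$. Fix a line $C\subset\C P^{r-1}$ on which no two coordinates vanish simultaneously, for example $C=\{[x+y:x+2y:\dots:x+ry]\}$.

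\begin{definition}
Let $X$ be the closure of $w^{-1}(C)$ in $W$.
\end{definition}

Thus $X$ is an irreducible projective threefold that is invariant under $T_\C$.

\begin{example}
For the quadric in $\C P^4$ with the action of a maximal torus of $SO(5)$, the polygon $\Delta$ is the square $|u_1|+|u_2|\leq3$. The complex $K$ has three components: the two diagonals, and the square itself with multiplicity two. One can take $f_1=\min(0,-u_1)$, $f_2=\min(0,-u_2)$ and $f_3=\frac12(3+u_1+u_2)$. Then $W=\C P^4$ and $w=[x_0x_1:x_2x_3:x_4^2]$, so we recover the quadric.
\end{example}

By Proposition \ref{pro:functions} (i), the inequality of a tile $F\in\cS_j$ is an equality exactly on the face
\[
P_F=\{(u,t)\in P\mid u\in F,\ t_j=-f_j(u)\}.
\]
We also attach a face $Q_p$ to each $p\in M^T$. If $p$ is outer, $Q_p$ is the vertex of $P$ over $\psi(p)$. If $p$ is inner, then
\[
Q_p=P_{F_1}\cap P_{F_2}\cap P_{F_3}=\{(u,t)\in P\mid u=\psi(p),\ t_1=-f_1(u)\},
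\]
which is a facet of the simplex over $\psi(p)$. In both cases, $t_j=-f_j(u)$ holds on all of $Q_p$ if and only if $p$ is a vertex of $\cS_j$. Therefore
\begin{equation}\label{eq:incidence}
Q_p\subset P_F\quad\Longleftrightarrow\quad p\text{ is a vertex of }F .
\end{equation}

\subsection{Charts}

For $p\in M^T$, let $X_p=X\cap W_{Q_p}$.

\begin{lemma}\label{lem:cover}
The open sets $X_p$ cover $X$.
\end{lemma}

\begin{proof}
Let $x\in X$. Since $w^{-1}(C)$ is Zariski open and dense in $X$, there is a holomorphic disc $\gamma$ with $\gamma(0)=x$ and $\gamma(s)\in w^{-1}(C)$ for $s\neq0$. The map $w\circ\gamma$ extends over $0$ with values in $C$, so at most one of its coordinates vanishes at $0$. Hence the function $\nu$ of (T3) has the form
\[
\nu(u,t)=\langle u,\xi\rangle+nt_j
\]
for some $\xi\in\ell_T$, some $j$, and some $n\geq0$. On $P$ we have $\nu(u,t)\geq\langle u,\xi\rangle-nf_j(u)$. The right-hand side is affine on each tile of $\cS_j$, so it attains its minimum over $\Delta$ at $\psi(p)$ for a vertex $p$ of $\cS_j$. Then $\nu$ attains its minimum over $P$ on all of $Q_p$, and $x\in W_{Q_p}$ by (T3).
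\end{proof}

\begin{lemma}\label{lem:chart}
The set $X_p$ is $T$-equivariantly isomorphic to an open subset of $\C^3$ that contains the coordinate axes, where $T$ acts on the coordinates $z_1,z_2,z_3$ with the weights $\alpha_1,\alpha_2,\alpha_3$ of $p$. The origin $x_p$ lies in $O_{Q_p}$, and $\{z_i=0\}$ lies in the closure of $O_{P_{F_i}}$.
\end{lemma}

\begin{proof}
Let $a_j$ be as in Proposition \ref{pro:functions} (iii). The substitution $t_j\mapsto t_j+a_j(u)$ is an affine automorphism of $\Lambda$. It preserves $u$, and its linear part is the identity on $\{u=0\}$. So it changes neither the subtorus $T_\C$ nor the map $w$, and we may assume that $h_{F_i}=h_i$ and $h_{G_l}=0$.

Write $F_i\in\cS_{j(i)}$. By \eqref{eq:incidence}, near a relative interior point of $Q_p$ the polytope is given by
\[
\lambda_i:=1+\langle u,v_i\rangle+m_it_{j(i)}\geq0\qquad(i=1,2,3),
\]
together with $t_3,\dots,t_r\geq0$ if $p$ is outer. On the sublattice $t_3=\dots=t_r=0$ we have $t_2=-t_1$, so there the linear part of $(\lambda_1,\lambda_2,\lambda_3)$ is
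\[
(u,t_1)\longmapsto\sigma(u)+t_1(m_1,m_2,\varepsilon m_3).
\]
This is an isomorphism onto $\Z^3$, and the preimage of $e_i$ has $u=\alpha_i$. Consequently the linear parts of $\lambda_1,\lambda_2,\lambda_3,t_3,\dots,t_r$ form a basis of $\operatorname{Hom}(\Lambda,\Z)$. Let $z_1,z_2,z_3,y_3,\dots,y_r$ be the characters of the dual basis. Then $T$ acts on $z_i$ with weight $\alpha_i$. By (T2), and by expanding the characters $(0,t)$ in this basis, we find
\[
\begin{array}{lll}
W_{Q_p}=\C^3\times(\C^*)^{r-2}, & w=[z_1^{m_1}z_2^{m_2}z_3^{m_3}:1:y_3:\dots:y_r] & \text{if $p$ is inner},\\[3pt]
W_{Q_p}=\C^3\times\C^{r-2}, & w=[z_1^{m_1}z_2^{m_2}:z_3^{m_3}:y_3:\dots:y_r] & \text{if $p$ is outer}.
\end{array}
\]
Denote the first two entries by $w_1(z)$ and $w_2(z)$. The line $C$ has equations $w_l=A_lw_1+B_lw_2$ for $l\geq3$, with nonzero constants $A_l,B_l$. The closed subset of $W_{Q_p}$ defined by
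\[
y_l=A_lw_1(z)+B_lw_2(z)\qquad(l=3,\dots,r)
\]
is a graph over a Zariski open subset $U\subset\C^3$. It is irreducible and meets $\TT$ in $w^{-1}(C)$, so it equals $X_p$. If $p$ is outer, then $U=\C^3$, and all $y_l$ vanish at $z=0$. If $p$ is inner, then $U$ contains the coordinate planes, because $B_l\neq0$. The last sentence of the lemma now follows from (T2).
\end{proof}

\subsection{Proof of Theorems \ref{thm:graph} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By Lemmas \ref{lem:cover} and \ref{lem:chart}, the threefold $X$ is smooth, its $T$-fixed points are the points $x_p$, and the weights at $x_p$ are the weights at $p$. Let $\omega_X$ be the restriction of $\frac1d\omega_{FS}$, and let $\mu$ be the $u$-component of the moment map in (T1). Then $(X,\omega_X,T,\mu)$ is a Hamiltonian GKM space. Since $x_p\in O_{Q_p}$, we have
\[
\mu(x_p)=\psi(p),
\]
which is minus the sum of the weights at $x_p$. By (H3), $c_1(X)=[\omega_X]$. So $X$ is Fano by the Kodaira Embedding Theorem.

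It remains to compare the graphs. By (T1) and \eqref{eq:incidence}, the point $x_q$ lies in $D_F:=\overline{O_{P_F}}$ if and only if $q$ is a vertex of $F$. If $x_p=x_q$, then $p$ and $q$ are vertices of one tile and $\psi(p)=\psi(q)$, so $p=q$. Thus $p\mapsto x_p$ is a bijection $M^T\to X^T$.

Let $(p,q)$ be an edge of $\Gamma$ with weight $\alpha_i$, and choose $k\neq i$. Then $(p,q)$ is a side of $F_k$. The invariant sphere of $X$ with weight $\alpha_i$ at $x_p$ is the closure of the $z_i$-axis, so it lies in $D_{F_k}$. Its second fixed point is therefore $x_{q'}$ for a vertex $q'$ of $F_k$. By \eqref{eq:edge} for $X$, we have $\psi(q')\in\psi(p)+\R_{>0}\,\alpha_i$. The only vertex of the convex polygon $F_k$ on this ray is $q$. Hence $p\mapsto x_p$ preserves the edges and their labels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:GKZ}, $M$ is diffeomorphic to the threefold $X$ of Theorem \ref{thm:graph}.
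\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $c_1(M)=\tau[\omega]$. For a generic $\xi\in\ft$, let $p$ and $q$ be the points at which $\langle\phi,\xi\rangle$ is minimal and maximal, respectively. All weights at $p$ are positive on $\xi$ and all weights at $q$ are negative on $\xi$, so $\langle\psi(q)-\psi(p),\xi\rangle>0$. The cycle of boundary edges, whose existence follows from (H1) alone, contains $p$ and $q$. Summing \eqref{eq:edge} along it from $p$ to $q$ gives $\psi(q)-\psi(p)=\tau(\phi(q)-\phi(p))$. Hence $\tau>0$, the space is positive, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem{CK} I. Charton and L. Kessler, \emph{Monotone symplectic six-manifolds that admit a Hamiltonian GKM action are diffeomorphic to smooth Fano threefolds}, arXiv:2308.10541.

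\bibitem{CSS} I. Charton, S. Sabatini, and D. Sepe, \emph{Compact monotone tall complexity one $T$-spaces}, arXiv:2307.04198.

\bibitem{CLS} D. Cox, J. Little, and H. Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{Delzant} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988), 315--339.

\bibitem{FP1} J. Fine and D. Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, Geom. Topol. 14 (2010), 1723--1763.

\bibitem{FP2} J. Fine and D. Panov, \emph{Circle-invariant fat bundles and symplectic Fano 6-manifolds}, J. London Math. Soc. 91 (2015), 709--730.

\bibitem{GKZ} O. Goertsches, P. Konstantis, and L. Zoller, \emph{GKM theory and Hamiltonian non-K\"ahler actions in dimension 6}, Adv. Math. 368 (2020), 107141; arXiv:1903.11684.

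\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. 67 (1982), 491--513.

\bibitem{HS} J. Hausen and H. S\"u\ss, \emph{The Cox ring of an algebraic variety with torus action}, Adv. Math. 225 (2010), 977--1012.

\bibitem{IS1} N. Ilten and H. S\"u\ss, \emph{Polarized complexity-1 $T$-varieties}, Michigan Math. J. 60 (2011), 561--578.

\bibitem{IS2} N. Ilten and H. S\"u\ss, \emph{K-stability for Fano manifolds with torus action of complexity 1}, Duke Math. J. 166 (2017), 177--204.

\bibitem{KT} Y. Karshon and S. Tolman, \emph{Complete invariants for Hamiltonian torus actions with two dimensional quotients}, J. Symplectic Geom. 2 (2003), 25--82.

\bibitem{Kirwan} F. Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{KSZ} P. Konstantis, S. Sabatini, and L. Zoller, \emph{Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces}, arXiv:2606.28768.

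\bibitem{Liu1} Y. Liu, \emph{Tall complexity one spaces with $k$-colorable skeleton}, arXiv:2607.00441.

\bibitem{Liu2} Y. Liu, \emph{Skeletons and toric extensions of maximally short complexity one spaces}, arXiv:2607.28837.

\bibitem{Sjamaar} R. Sjamaar, \emph{Convexity properties of the moment mapping re-examined}, Adv. Math. 138 (1998), 46--91.

\bibitem{Suss} H. S\"u\ss, \emph{Fano threefolds with 2-torus action: a picture book}, Doc. Math. 19 (2014), 905--940.

\end{thebibliography}

\end{document}
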